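\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Amenability and Translates of Balls in Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gray and Kambites that a finitely generated semigroup with subexponential growth and the Klawe condition satisfies the strong F\o lner condition, and so is left amenable. The F\o lner sets are obtained directly, as right translates of balls, with no use of free subsemigroups, left reversibility or cancellative quotients. The same device shows that left amenability and the strong F\o lner condition agree for all semigroups with the Klawe condition.
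\end{abstract}

\maketitle

\section{Introduction}

One of the oldest sufficient conditions for the amenability of a group is subexponential growth \cite{AVS57}: if balls grow slowly then some ball is hardly smaller than the next, and such a ball is almost invariant. For semigroups, whose amenability was studied systematically by Day \cite{Day57}, this reasoning is not enough. It still produces finite sets $F$ with $sF \setminus F$ small, but left translation by $s$ may collapse $F$, leaving $F \setminus sF$ large. It is smallness of the latter set, the \textit{strong F\o lner condition} or \textit{SFC} of Argabright and Wilde \cite{AW67}, which guarantees left amenability.

Gray and Kambites \cite{GK17} overcame this difficulty for semigroups with a weak cancellation property, which comes from work of Klawe \cite{Klawe77} and which they named the \textit{Klawe condition}. Their main theorem on growth \cite[Theorem~4.4]{GK17} asserts that \textit{for finitely generated semigroups, subexponential growth and the Klawe condition together imply SFC and left amenability}. The aim of this note is to prove it more simply.

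The original proof, which is the only one we know of, passes through a quotient. An argument with words shows that the semigroup $S$, having no free subsemigroup of rank $2$, is left reversible \cite[Lemma~4.1]{GK17}. Hence the relation ``$xt=yt$ for some $t$'' is a congruence \cite[Proposition~1.24]{Paterson88}. The quotient is left cancellative by \cite[Lemma~2.1]{Klawe77}, so counting balls shows that it has SFC. Finally, SFC is lifted back to $S$ by \cite[Theorem~5]{AW67}. Cancellative quotients remain a standard tool in work on SFC; see for example \cite{GHS24}.

We keep the counting of balls, and replace the other four steps by one observation (Lemma~\ref{lem_translate}): \textit{on a smallest right translate of a finite set, every left translation is injective}. The argument for groups can then be run inside a smallest right translate of one large ball (Theorem~\ref{thm_main}). The idea of identifying elements by a common right multiplier is already present in the quotient method of \cite{AW67,Klawe77}, and our lemma may be viewed as a finite counterpart of Klawe's. Choosing an image of least size is also a familiar device for transformation semigroups. What is gained by combining the two is that the relation above need not be known to be a congruence, or even transitive, and that there is nothing to lift.

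The complete proof consists of Proposition~\ref{prop_mean}, Lemma~\ref{lem_translate} and Theorem~\ref{thm_main}. We then deduce the formulation in terms of left reversibility announced in \cite{GK17} (Corollary~\ref{cor_reversible}). In Section~\ref{sec_sfc} we apply the lemma again, to recover the characterisations of SFC in \cite{GK17,Klawe77}. The results of \cite{GK17} on quasi-isometries are independent of these, and are not considered here.

\section{Analytic and Algebraic Conditions}

This section fixes terminology and proves the lemma on which everything else rests. Throughout, $S$ is a non-empty semigroup and $S^1$ is $S$ with an identity $1$ adjoined.

\subsection{Amenability and the Strong F\o lner Condition}

For $s \in S$ and $A \subseteq S$, put $s^{-1}A = \{x \in S \mid sx \in A\}$. We call $S$ \textit{left amenable} if some finitely additive probability measure $\mu$ on the power set $\mathcal{P}(S)$ has $\mu(s^{-1}A) = \mu(A)$ for all $s$ and $A$. We say $S$ satisfies \textit{SFC} if, given a finite $H \subseteq S$ and $\epsilon > 0$, one can find a non-empty finite $F \subseteq S$ such that
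$$|F \setminus sF| \ \leq \ \epsilon |F| \qquad \textrm{for all } s \in H.$$
For completeness we include a proof of the following standard fact.

\begin{proposition}[{\cite[Theorem~1]{AW67}}]\label{prop_mean}
SFC implies left amenability.
\end{proposition}
\begin{proof}
For finite $F \subseteq S$, left translation by $s$ maps $F \cap s^{-1}A$ onto $sF \cap A$, so
\begin{equation}\label{eq_count}
|F \cap s^{-1}A| \ \geq \ |sF \cap A| \ \geq \ |F \cap A| - |F \setminus sF|.
\end{equation}
Hence, if $F$ is as in SFC, the measure $\mu(A) = |F \cap A|/|F|$ satisfies $\mu(s^{-1}A) \geq \mu(A) - \epsilon$ for all $s \in H$ and $A \subseteq S$. The finitely additive probability measures form a compact subset of $[0,1]^{\mathcal{P}(S)}$, so one of them satisfies these closed conditions for all $H$ and $\epsilon$ at once. It has $\mu(s^{-1}A) \geq \mu(A)$ for all $s$ and $A$, and replacing $A$ by its complement gives equality.
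\end{proof}

\subsection{The Klawe Condition and Right Translates}

The \textit{Klawe condition} requires that, for all $s,x,y \in S$,
$$sx = sy \quad \Longrightarrow \quad xu = yu \ \textrm{ for some } u \in S.$$
It holds in left cancellative semigroups, and also in commutative ones (take $u=s$).

\begin{lemma}\label{lem_translate}
Let $S$ satisfy the Klawe condition, let $A \subseteq S^1$ be finite, and choose $t \in S$ to minimise $|At|$. Then left translation by every element of $S$ is injective on $At$.
\end{lemma}
\begin{proof}
If $sx = sy$ for distinct $x,y \in At$, then $xu = yu$ for some $u \in S$. Thus $|Atu| < |At|$, contrary to the choice of $t$.
\end{proof}

\section{Growth and the Strong F\o lner Condition}

We now prove the main theorem. For a finite set $H \subseteq S$, let $B_n(H) \subseteq S^1$ be the ball consisting of all products of at most $n$ elements of $H$, including the empty product $1$. The subsemigroup generated by $H$ has \textit{subexponential growth} if, for each $\epsilon > 0$, we have $|B_n(H)| \leq (1+\epsilon)^n$ for all large $n$. (Whether the empty product is counted makes no difference to this.) Since $H \subseteq B_r(X)$ implies $B_n(H) \subseteq B_{rn}(X)$, the property is independent of the generating set and passes to finitely generated subsemigroups. The following statement therefore contains \cite[Theorem~4.4]{GK17}.

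\begin{theorem}\label{thm_main}
Suppose that $S$ satisfies the Klawe condition and that its finitely generated subsemigroups have subexponential growth. Then $S$ satisfies SFC and is left amenable.
\end{theorem}
\begin{proof}
Let a finite set $H \subseteq S$ and $\epsilon > 0$ be given. Choose $n \geq 1$ with $|B_n(H)| \leq (1+\epsilon)^n$, and then $t \in S$ minimising $|B_n(H)t|$. The sets $F_k = B_k(H)t$ form a chain
$$\{t\} = F_0 \ \subseteq \ F_1 \ \subseteq \ \cdots \ \subseteq \ F_n \ \subseteq \ S$$
with $|F_n| \leq (1+\epsilon)^n$, so $|F_{k+1}| \leq (1+\epsilon)|F_k|$ for some $k < n$.

Let $s \in H$. Both $F_k$ and $sF_k$ lie in $F_{k+1}$. Moreover $|sF_k| = |F_k|$, since left translation by $s$ is injective on $F_n$ by Lemma~\ref{lem_translate}. Hence
$$|F_k \setminus sF_k| \ \leq \ |F_{k+1}| - |sF_k| \ = \ |F_{k+1}| - |F_k| \ \leq \ \epsilon |F_k|.$$
This proves SFC, and left amenability follows by Proposition~\ref{prop_mean}.
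\end{proof}

The translation by $t$ cannot be omitted. In a finite semigroup with at least two elements in which all products equal $0$, large balls for a generating set contain the whole semigroup, and each left translation collapses this to a point. The proof selects the F\o lner set $\{0\}$ instead.

Gray and Kambites also treat semigroups in which every ideal contains an idempotent, such as finite and regular semigroups. For these one must assume that $S$ is \textit{left reversible}, meaning that $aS \cap bS \neq \emptyset$ for all $a,b \in S$. This is necessary for left amenability, because an invariant measure has $\mu(aS) = \mu(a^{-1}(aS)) = \mu(S) = 1$ for every $a$. The next proof condenses those of \cite[Propositions~2.1--2.3]{GK17}.

\begin{proposition}\label{prop_idempotent}
If $S$ is left reversible and each of its ideals contains an idempotent, then $S$ satisfies the Klawe condition.
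\end{proposition}
\begin{proof}
Suppose $sx = sy$. Take an idempotent $e = asb$ in $SsS$ and put $f = beas$. Then $f^2 = be^3as = f$ and $fx = fy$. By left reversibility, choose $v \in S$ with $xv \in fS$, and then $w \in S$ with $yvw \in fS$. For $u = vw$, both $xu$ and $yu$ lie in $fS$, so $xu = fxu = fyu = yu$.
\end{proof}

\begin{corollary}\label{cor_reversible}
Let $S$ be finitely generated with subexponential growth. Suppose that $S$ satisfies the Klawe condition, or that each of its ideals contains an idempotent. Then left reversibility, SFC and left amenability are equivalent for $S$.
\end{corollary}
\begin{proof}
Left reversibility implies SFC by Proposition~\ref{prop_idempotent} and Theorem~\ref{thm_main}. We have seen that SFC implies left amenability, and that left amenability implies left reversibility.
\end{proof}

\section{Characterisations of SFC}\label{sec_sfc}

In this section we drop all assumptions on growth, and apply Lemma~\ref{lem_translate} to the support of an almost invariant probability distribution in place of a ball. The equivalence of (i) and (iii) below is Klawe's theorem \cite[Theorem~2.2]{Klawe77}, in the form given in \cite[Theorems~2.5 and~2.6]{GK17}. Condition (ii) is that of \cite[Theorem~3.1]{GK17}, except that injectivity is obtained there only for elements of $H$. The separation and level set arguments in the proof are the classical ones of Day \cite{Day57} and Namioka \cite{Namioka64}; we simply insert the lemma between them.

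\begin{theorem}\label{thm_sfc}
The following properties of a semigroup $S$ are equivalent:
\begin{itemize}
\item[(i)] $S$ is left amenable and satisfies the Klawe condition;
\item[(ii)] for each finite $H \subseteq S$ and $\epsilon > 0$ there is a non-empty finite $F \subseteq S$, on which all left translations are injective, with $|sF \setminus F| \leq \epsilon|F|$ for all $s \in H$;
\item[(iii)] $S$ satisfies SFC.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (i), and fix $H$ and $\epsilon$. Write elements of the real space $\ell_1(S)$ as sums $p = \sum_x p(x)x$, so that $S$ acts on either side by multiplication. The two actions commute, do not increase norms, and preserve the convex set $P$ of finitely supported probability distributions. Some $p \in P$ satisfies
\begin{equation}\label{eq_day}
\sum_{s \in H} \|sp - p\|_1 \ < \ \epsilon.
\end{equation}
Otherwise the Hahn--Banach theorem would strictly separate $0$ from the convex set $\{(sp-p)_{s \in H} \mid p \in P\}$ in $\ell_1(S)^H$. Evaluating at point masses, we would obtain bounded functions $\phi_s$ with $\sum_{s \in H} (\phi_s(sx) - \phi_s(x)) \geq 1$ for all $x \in S$. This is impossible, as the left-hand side has integral $0$ for an invariant measure.

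Replacing $p$ by a right translate $pt$ preserves \eqref{eq_day}. By Lemma~\ref{lem_translate} we may therefore assume that all left translations are injective on the support of $p$. For $r > 0$ put $F_r = \{x \mid p(x) > r\}$. Injectivity gives $sF_r = \{x \mid (sp)(x) > r\}$, and so
$$\int_0^\infty \sum_{s \in H} |sF_r \mathbin{\triangle} F_r| \, dr \ = \ \sum_{s \in H} \|sp-p\|_1 \ < \ \epsilon \ = \ \int_0^\infty \epsilon |F_r| \, dr.$$
Thus $\sum_{s \in H} |sF_r \mathbin{\triangle} F_r| < \epsilon|F_r|$ for some $r$. This set $F_r$ is non-empty and is as required in (ii).

That (ii) implies (iii) is clear, since $|sF| = |F|$ gives $|F \setminus sF| = |sF \setminus F|$.

Finally, assume (iii). Then $S$ is left amenable by Proposition~\ref{prop_mean}. Suppose $sx = sy$, and take $F$ as in SFC for $H = \{s,x,y\}$ and $\epsilon = 1/5$. Let $E \subseteq F$ consist of one preimage of each element of $sF$, so that $|E| = |sF| \geq \frac45 |F|$. By \eqref{eq_count}, each of $F \cap x^{-1}E$ and $F \cap y^{-1}E$ has at least $\frac35 |F|$ elements, so they share an element $u$. Now $xu, yu \in E$ and $sxu = syu$, whence $xu = yu$.
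\end{proof}

In particular, left amenability and SFC agree under the Klawe condition. By Proposition~\ref{prop_idempotent} they also agree when every ideal contains an idempotent, as in \cite[Corollary~2.7]{GK17}. Theorem~\ref{thm_sfc} shows too that the Klawe condition in Theorem~\ref{thm_main} cannot be weakened, since it follows from the conclusion.

\end{document}
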